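\documentclass{article}
\usepackage{amsmath, amssymb, mathrsfs, amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\Sch}{\mathscr{S}}
\newcommand{\Cp}{\mathscr{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\left| #1 \right|}
\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\detq}{\operatorname{det}_q}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

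\numberwithin{equation}{section}

\title{Non-analytic solutions of homogeneous equations\\ on stratified groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}
We prove that no homogeneous left-invariant differential operator of positive degree is analytic hypoelliptic on a stratified group of step at least three with three generators, or on several families of groups with any number of generators. For generic operators of each degree we prove the same on every stratified group that is neither abelian nor of M\'etivier type. The method is to compute a Carleman determinant with Kirillov's character formula.

\section{Introduction}
This paper is about the analyticity of the solutions of
\begin{equation}
\label{mainEQ}
Pu = 0
\end{equation}
on a simply connected non-abelian Lie group $G$ whose Lie algebra is stratified,
\begin{equation}
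\g = \g_1 \oplus \cdots \oplus \g_s, \qquad [\g_1, \g_j] = \g_{j+1}, \qquad \g_s \neq 0 = \g_{s+1}.
\end{equation}
The number $s$ is the step and $m = \dim \g_1 \geq 2$ is the number of generators. The operator $P$ is a scalar left-invariant differential operator with complex coefficients. It is homogeneous of some degree $N \geq 1$, that is, a linear combination of products of $N$ vector fields from $\g_1$. An operator is \emph{analytic hypoelliptic} if $u$ is real analytic on every open set where its image is.

One calls $G$ a \emph{M\'etivier group} if $s=2$ and $[X,\g_1] = \g_2$ for every non-zero $X \in \g_1$. On such a group every hypoelliptic $P$ is analytic hypoelliptic, also after adding a constant \cite{Metivier1980,Metivier1981}. In step $s \geq 3$ the opposite is expected: \emph{no} homogeneous $P$ should be analytic hypoelliptic. This conjecture comes from the work of Helffer \cite{Helffer} and Christ \cite{Christ1993,Christ1995}.

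We prove the conjecture for all groups with at most three generators. This is a case of a more general result about the cone of \emph{singular directions}
\begin{equation}
\label{singularDef}
\Sigma = \{ X \in \g_1 \mid [X,\g_1] \neq \g_2 \text{ or } [X,\g_2] \neq \g_3 \}.
\end{equation}
If $\Sigma$ contains a hyperplane of $\g_1$, then no $P$ of any degree is analytic hypoelliptic (Theorem \ref{groupsThm}). This applies for example whenever $\dim \g_2 \geq \dim \g_1$, and to the unipotent upper triangular $n\times n$ matrices for every $n \geq 4$.

Two further results hold on \emph{every} $G$ that is not a M\'etivier group. In each degree, the analytic hypoelliptic operators form a nowhere dense set of measure zero, which is empty for $N \leq 3$ (Theorem \ref{genericThm}). Moreover, if $P$ is hypoelliptic and formally self-adjoint, then
\begin{equation}
Pu = \mu u
\end{equation}
has non-analytic local solutions for every complex $\mu \neq 0$ (Theorem \ref{eigenThm}). In view of M\'etivier's theorems, either of these two conclusions characterizes the non-M\'etivier groups.

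The first example of this kind of failure is due to Baouendi and Goulaouic \cite{BG}. Helffer \cite{Helffer} saw that the question leads to eigenvalue problems in which a parameter of a representation becomes complex, and he treated second order operators in step two. His reduction is our starting point. The pencil $-\partial_y^2 + (y^2-\lambda)^2$, which belongs to the Engel group, was shown to have eigenvalues by Pham The Lai and Robert \cite{LaiRobert}. Operators of higher degree were treated by Christ \cite{Christ1993,Christ1995} when $\dim \g_2 = 1$, where the pencil is an ordinary differential operator and has a Wronskian. That case includes two generators, and we claim no novelty for it or for groups having such a quotient.

When $\dim\g_2 \geq 2$ the pencils may be partial differential operators. The earlier results that we know of then concern particular sums of squares: see Chanillo \cite{Chanillo}, Chanillo, Helffer and Laptev \cite{CHL}, Helffer, Robert and Wang \cite{HRW}, and Aboud and Robert \cite{AboudRobert}. The last three papers detect eigenvalues through a non-vanishing trace, as Agranovich and Markus \cite{AgranovichMarkus} did for elliptic operators. We use that idea too. What we add is an exact trace formula valid for every $P$, and a positivity property that appears after averaging over a hyperplane.

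We do not prove the conjecture for all groups. With four or more generators $\Sigma$ may be too small for the averaging, and then the exceptional null set of Theorem \ref{genericThm} remains undecided. We return to this at the end of Section \ref{lastSect}.

\section{Idea of the proof}
\label{ideaSect}
Identify $G$ with $\g$ by the exponential map, fix a Euclidean norm making the layers orthogonal, and write $x_1$ for the component of $x$ in $\g_1$. Each $\lambda \in \g_1^* \otimes \C \simeq \C^m$ gives a character $\chi_\lambda(x) = e^{i\lambda(x_1)}$, and
\begin{equation}
P \chi_\lambda = p(\lambda) \chi_\lambda
\end{equation}
defines a homogeneous polynomial $p$ of degree $N$, the \emph{symbol} of $P$.

A singular direction $X \neq 0$ selects an irreducible unitary representation $\pi$. The image $T(\lambda)$ of $P$ under $\chi_\lambda \pi$ is a polynomial pencil. The proof has three parts.
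\begin{enumerate}
\item If the solutions of \eqref{mainEQ} are analytic, then $T(\lambda)$ has no eigenvalues. Its Carleman determinant is entire, of finite order and without zeros. Hence its logarithm is a polynomial.
\item High derivatives of that logarithm are traces, and the character formula computes them. Their vanishing implies $\kappa_p(X) = 0$, where $\kappa_p$ is the inverse Fourier transform of $\log p$.
\item The function $\kappa_p$ can have zeros, but it cannot vanish on a hyperplane. A weighted integral of $\Re \kappa_p$ over a hyperplane equals $\sum_j \abs{\Im \tau_j}$, where the $\tau_j$ are the roots of $p$ on a line. They are not real, because $p$ is elliptic.
\end{enumerate}

The rest of this section states the known results that we need.

\subsection{Rockland operators and heat kernels}
The dilation $\delta_\rho$ multiplies $\g_j$ by $\rho^j$. For $f$ in the Schwartz space $\Sch(G)$ put $f_\eps = \eps^{-Q} f \circ \delta_{1/\eps}$, where $Q = \sum j \dim \g_j$. If $\sigma$ is a unitary representation, then $\sigma(f) = \int f(x) \sigma(x)\,dx$ maps every vector to a smooth vector.

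Composing $\sigma(g)$ with $\sigma(X)$ on either side amounts to applying an invariant vector field to $g$. So if $g \in \Sch(G)$, and $A$ and $B$ are homogeneous operators whose degrees add up to $j$, there is $f \in \Sch(G)$ such that
\begin{equation}
\label{moveEQ}
\sigma(A) \sigma(g_\eps) \sigma(B) v = \eps^{-j} \sigma(f_\eps) v
\end{equation}
for all $\sigma$, all smooth vectors $v$ and all $\eps > 0$.

A homogeneous operator $P$ is a \emph{Rockland operator} if $\sigma(P)$ is injective on smooth vectors for every non-trivial irreducible unitary $\sigma$. This is equivalent to hypoellipticity \cite{HelfferNourrigat}. It implies that $p(\xi) \neq 0$ for real $\xi \neq 0$. For the next result see \cite[Thm 4.25]{FollandStein}, \cite{AER} and \cite[Ch. 4]{FischerRuzhansky}. The star denotes the formal adjoint.

\begin{theorem*}
Let $R = \sum A_j^* A_j$ be a Rockland operator of degree $n$. There is $h \in \Sch(G)$ such that, for every irreducible unitary $\sigma$, the operator $\sigma(R)$ is essentially self-adjoint on smooth vectors and
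\begin{equation}
\label{heatEQ}
\exp\big(-\eps^n \, \overline{\sigma(R)}\big) = \sigma(h_\eps), \qquad \eps > 0.
\end{equation}
\end{theorem*}
We call $h$ the heat kernel of $R$.

\subsection{Characters and indices}
Our Fourier transform is $\widehat f(\xi) = \int f(x) e^{i\xi(x)} dx$. Kirillov's character formula \cite[Thms 4.2.1 and 4.2.4]{CorwinGreenleaf} reads as follows.

\begin{theorem*}
Let $\sigma$ be the irreducible unitary representation attached to the coadjoint orbit $\Omega \subset \g^*$. Then $\sigma(f)$ is of trace class for all $f \in \Sch(G)$, and $\tr \sigma(f)$ is the integral of $\widehat f$ against a non-zero invariant measure on $\Omega$.
\end{theorem*}
By the closed graph theorem, the trace norm of $\sigma(f)$ is bounded by a Schwartz seminorm of $f$.

On the Heisenberg groups we shall also use the index theorem for globally elliptic operators, see \cite[\S 25]{Shubin} and \cite[Thm 19.3.1]{Hormander}.

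\begin{theorem*}
Let $A = \sum_{\abs{\alpha}+\abs{\beta} \leq N} c_{\alpha\beta}\, y^\alpha (-i\partial_y)^\beta$ be a scalar operator on $\R^n$, and assume that $\sum_{\abs{\alpha}+\abs{\beta} = N} c_{\alpha\beta}\, y^\alpha \eta^\beta$ has no zeros on the unit sphere of $\R^{2n}$. The kernels of $A$ and $A^*$ in $\Sch(\R^n)$ are finite dimensional. The difference of their dimensions is zero if $n \geq 2$. If $n=1$, it is the winding number of that polynomial on the unit circle, with a fixed orientation.
\end{theorem*}

\subsection{Carleman determinants}
Let $q \geq 2$ be an integer and let $\Cp^q$ denote the Schatten class. The determinant $\detq(\Id + K)$ depends analytically on $K \in \Cp^q$, equals $1$ at $K=0$, and vanishes exactly when $\Id + K$ is not injective. It satisfies
\begin{equation}
\label{carlemanEQ}
\ln \abs{\detq(\Id + K)} \leq C_q \norm{K}_{\Cp^q}^q .
\end{equation}
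If $K$ depends analytically on a parameter, then away from the zeros
\begin{equation}
\label{logDerEQ}
\partial \log \detq(\Id + K) = \tr \Big( \partial K (\Id + K)^{-1} - \partial K \sum_{j=0}^{q-2} (-K)^j \Big).
\end{equation}
The operator under the trace is $\partial K (-K)^{q-1}(\Id+K)^{-1}$, so it is analytic with values in $\Cp^1$. These facts are in \cite[XI.9]{DunfordSchwartz}.

\section{Pencils without eigenvalues}
\label{abstractSect}
Let $D \subset H$ be Hilbert spaces and $q \geq 2$ an integer. Throughout this section we assume the following.
\begin{enumerate}
\item $T(\lambda) : D \to H$ is a polynomial in $\lambda \in \C^m$ of degree at most $N$, with bounded coefficients.
\item The inclusion $D \hookrightarrow H$ and the coefficients of $T(\lambda) - T(0)$ are in $\Cp^q(D,H)$.
\item $T(\lambda)$ is invertible for all $\lambda \in \R^m$.
\end{enumerate}
We fix a unit vector $\nu \in \R^m$ and write $\partial_\nu$ for the derivative in $\lambda$ along $\nu$. By \eqref{carlemanEQ}, the entire function
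\begin{equation}
d(\lambda, w) = \detq \big( (T(\lambda) - w) T(0)^{-1} \big)
\end{equation}
satisfies
\begin{equation}
\label{growthEQ}
d(0,0) = 1, \qquad \ln \abs{d(\lambda,w)} \leq C (1 + \abs{\lambda})^{Nq} \quad \text{for } \abs{w} \leq 1.
\end{equation}

\begin{theorem}
\label{vanishThm}
Assume that $T(\lambda)$ is injective for all $\lambda \in \C^m$. If $M \geq Nq$, then $\partial_\nu^M \big( \partial_\nu T(\lambda) \, T(\lambda)^{-1} \big)$ is of trace class and its trace is zero.
\end{theorem}
\begin{proof}
The function $d(\lambda,0)$ has no zeros, so it has an entire logarithm. By \eqref{growthEQ} and the Borel--Carath\'eodory inequality, the logarithm is a polynomial of degree at most $Nq$. Apply \eqref{logDerEQ} to $K = T(\lambda)T(0)^{-1} - \Id$. The first term under the trace is $\partial_\nu T(\lambda)\, T(\lambda)^{-1}$. The second is a polynomial of degree less than $Nq$. Now differentiate $M$ times.
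\end{proof}

The second theorem deals with eigenvalue-free balls that grow as a perturbation tends to zero.

\begin{theorem}
\label{polyThm}
Let $\mu \neq 0$ and $c > 0$. Assume that, for all large $\rho$, the operator $T(\lambda) - \mu \rho^{-N}$ is injective when $\abs{\lambda} \leq c\rho$. Then $\tau \mapsto \tr T(\tau\nu)^{-j}$ is a polynomial on $\R$ for each integer $j \geq q$.
\end{theorem}
\begin{proof}
For large $\rho$ the function $\tau \mapsto d(\tau\nu, \mu\rho^{-N})$ has a logarithm on $\abs{\tau} \leq c\rho$ whose value at $0$ is bounded independently of $\rho$. The Borel--Carath\'eodory and Cauchy inequalities give, for each $M \geq 1$,
\begin{equation}
\abs{\partial_\tau^M \log d(\tau\nu, \mu\rho^{-N})} \leq C_M \rho^{Nq - M}, \qquad \abs{\tau} \leq c\rho/2 .
\end{equation}
Fix $\tau \in \R$. By Assumption 3, the function $w \mapsto \partial_\tau^M \log d(\tau\nu, w)$ is analytic near $0$. We have just seen that it is $O(\abs{w}^{M/N - q})$ along a ray. If $M > N(q+j)$, its $j$th derivative at $0$ therefore vanishes.

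Use \eqref{logDerEQ} in the variable $w$. The first term is $-(T(\lambda)-w)^{-1}$, and the second is a polynomial in $w$ of degree at most $q-2$. Thus
\begin{equation}
\partial_w^j \log d(\tau\nu, 0) = -(j-1)! \, \tr T(\tau\nu)^{-j},
\end{equation}
and so $\partial_\tau^M \tr T(\tau\nu)^{-j} = 0$ on $\R$.
\end{proof}

\section{Model groups and their characters}
\label{modelSect}
Each singular direction can be studied on a quotient of $G$ with simple coadjoint orbits.

\begin{definition}
A \emph{model group} is a stratified group of step $r \in \{2,3\}$ such that $\g_r = \R Z$ is one-dimensional,
\begin{equation}
\kk = \{ S \in \g_1 \mid [S, \g_{r-1}] = 0 \} \neq \{0\},
\end{equation}
and, if $r=3$, no non-zero element of $\g_2$ is central. A non-zero $X \in \kk$ is \emph{regular} if $r=2$, or if $r=3$ and $[X,\g_1] = \g_2$.
\end{definition}

\begin{lemma}
\label{quotientLemma}
If $G$ is not a M\'etivier group, then $\Sigma \neq \{0\}$. For each non-zero $X \in \Sigma$ there is a graded ideal contained in $[\g,\g]$ such that the quotient is a model group in which $X$ is regular.
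\end{lemma}
\begin{proof}
Suppose that $\Sigma = \{0\}$. Then $[X,\g_1] = \g_2$ for all $X \neq 0$, so $\dim \g_2 < m$. If there were a non-zero $\ell \in \g_3^*$, the map $X \mapsto \ell([X,\cdot\,])$ from $\g_1$ to $\g_2^*$ would have a non-trivial kernel, and this kernel lies in $\Sigma$. Hence $s=2$ and $G$ is a M\'etivier group.

Let $0 \neq X \in \Sigma$. Put $r=2$ if $[X,\g_1] \neq \g_2$, and $r=3$ otherwise. Divide out the layers above $\g_r$ and a hyperplane of $\g_r$ containing $[X,\g_{r-1}]$. If $r=3$, divide the result by the central elements of its second layer.
\end{proof}

Passing to such a quotient changes neither $\g_1$ nor the symbol $p$, and it takes Rockland operators to Rockland operators.

For the rest of this section $G$ is a model group. Put $V = \{0\}$ if $r=2$ and $V = \g_2$ if $r=3$, so that $\g = \g_1 \oplus V \oplus \R Z$. Let $\ell \in \g^*$ be the coordinate along $Z$. Let $\pi$ be the representation attached to the orbit of $\ell$, acting on a Hilbert space $H$ with smooth vectors $H^\infty$. Write $\pi_\lambda = \chi_\lambda \pi$. Then $\pi_\lambda(\exp zZ) = e^{iz}$, and for real $\lambda$ the representation $\pi_\lambda$ is the irreducible unitary one attached to $\lambda + \ell$.

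\begin{proposition}
\label{charProp}
There are a number $a > 0$ and a linear map $\Theta$ from $\Sch(G)$ to the continuous functions on $\kk$ with the following properties.
\begin{enumerate}[a)]
\item For real $\lambda$ we have $\tr \pi_\lambda(f) = \int_\kk e^{i\lambda(S)} \Theta f(S) \, dS$.
\item For each $f \in \Sch(G)$ and $L > 0$,
\begin{align}
\label{thetaBound}
\abs{\Theta f_\eps(S)} &\leq C \eps^{-a} (1 + \eps + \abs{S}/\eps)^{-L},\\
\label{traceBound}
\norm{\pi_\lambda(f_\eps)}_{\Cp^1} &\leq C \eps^{-a} (1+\eps)^{-L}.
\end{align}
The second bound is locally uniform in real $\lambda$.
\item If $X \in \kk$ is regular, there are a real polynomial $\phi$ on $[\g,\g]$ and constants $c_\rho \neq 0$ such that
\begin{equation}
\Theta f_{\rho\eps}(\rho X) = c_\rho \int_{[\g,\g]} f_\eps(X + x') e^{i\rho^r \phi(x')} dx'
\end{equation}
for all $f \in \Sch(G)$ and $\rho, \eps > 0$.
\end{enumerate}
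\end{proposition}
\begin{proof}
We first show that the orbit of $\ell$ is
\begin{equation}
\label{orbitEQ}
\Omega = \{ \xi + y + \ell \mid \xi \in \g_1^*,\ y \in V^*,\ \xi(S) = \omega_S(y) \text{ for all } S \in \kk \},
\end{equation}
where $\omega_S$ is a real quadratic form on $V^*$ that is linear in $S$ and non-degenerate for regular $S$. If $r=2$ this just says that $\Omega = \kk^\perp + \ell$, which holds because $\kk$ is the kernel of the skew form $\ell([\cdot,\cdot])$ on $\g_1$.

Let $r=3$. The orbit consists of the functionals $\ell \circ e^{\operatorname{ad}(U+W)} = \xi + y + \ell$ with $U \in \g_1$ and $W \in \g_2$, where
\begin{equation}
y = \ell([U,\cdot\,]), \qquad \xi = \ell([W,\cdot\,]) + \tfrac12 \ell([U,[U,\cdot\,]]).
\end{equation}
The bracket is a non-degenerate pairing of $\g_1/\kk$ with $\g_2$. So $U \mapsto y$ identifies $\g_1/\kk$ with $V^*$, and $\ell([W,\cdot\,])$ runs through $\kk^\perp \subset \g_1^*$. For $S \in \kk$ the form $\ell([U,[U',S]])$ is symmetric in $U,U'$, by the Jacobi identity and $[\g_2,S]=0$. It vanishes for $U \in \kk$. Thus $\omega_S(y) = \frac12 \ell([U,[U,S]])$ is well defined, and \eqref{orbitEQ} follows. If $[S,\g_1] = \g_2$ and $U$ is in the kernel of the form, then $[U,\g_2]=0$, so $U \in \kk$. This proves the non-degeneracy.

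Choosing a complement of $\kk^\perp$ in $\g_1^*$ parametrizes $\Omega$ by $(\eta,y) \in \kk^\perp \times V^*$. The group acts by maps of the form $(\eta,y) \mapsto (\eta + F(y), y + y_0)$, so $d\eta\,dy$ is invariant. Apply the character formula to $\pi(\chi_\lambda f) = \pi_\lambda(f)$ and use Fourier inversion in $\eta$. This gives a) with
\begin{equation}
\Theta f(S) = c \int_{V^*} e^{i\omega_S(y)} \widetilde f(S,y,1) \, dy,
\end{equation}
where $c>0$ and
\begin{equation}
\widetilde f(S,y,\zeta) = \int_V \int_\R f(S + Y + zZ) e^{i(y(Y) + \zeta z)} dz\,dY .
\end{equation}

The function $\widetilde f$ is Schwartz, and replacing $f$ by $f_\eps$ turns $\widetilde f(S,y,1)$ into $\eps^{-m} \widetilde f(S/\eps, \eps^2 y, \eps^r)$. This gives \eqref{thetaBound} for any $a \geq m + 2\dim V$. The trace norm of $\pi(\chi_\lambda f_\eps)$ is bounded by a fixed Schwartz seminorm of $\chi_\lambda f_\eps$. So it is at most $C \max(\eps, 1/\eps)^a$, where $a$ is large and independent of $f$. Integration by parts gives $\pi_\lambda((Zf)_\eps) = -i\eps^r \pi_\lambda(f_\eps)$. Using this repeatedly for $\eps \geq 1$ proves \eqref{traceBound}.

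Let $X$ be regular. Since $\omega_X$ is non-degenerate, the Fourier transform of $e^{i\rho\,\omega_X}$ is a non-zero multiple of $e^{i\psi/\rho}$, where $\psi$ is a real quadratic form on $V$. So $\Theta f(\rho X)$ is a non-zero multiple, depending only on $\rho$, of
\begin{equation}
\int_V \int_\R f(\rho X + Y + zZ) e^{i(z + \psi(Y)/\rho)} dz\,dY .
\end{equation}
Replace $f$ by $f_{\rho\eps}$ and substitute $Y \mapsto \rho^2 Y$, $z \mapsto \rho^r z$. This gives c) with $\phi(Y+zZ) = z + \psi(Y)$.
\end{proof}

\section{Schatten class bounds and invertibility}
\label{invSect}
The goal of this section is to verify the three assumptions of Section \ref{abstractSect}. Unless stated otherwise, $P$ is a Rockland operator of degree $N$ on a model group.

Let $h$ be the heat kernel of $P^*P$. For real $\lambda$, let $R_\lambda$ be the closure of $\pi_\lambda(P^*P)$. By \eqref{heatEQ} the operator $e^{-tR_\lambda}$ is of trace class and maps $H$ into $H^\infty$. So $R_\lambda$ has discrete spectrum and smooth eigenvectors. The Rockland condition excludes the eigenvalue $0$, hence
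\begin{equation}
\label{lowerEQ}
\norm{\pi_\lambda(P) v} = \lVert R_\lambda^{1/2} v \rVert \geq c(\lambda) \norm{v}, \qquad v \in H^\infty,
\end{equation}
with $c(\lambda) > 0$. Let $D$ be the domain of $R_0^{1/2}$, with the norm $\lVert R_0^{1/2} v \rVert$. The space $H^\infty$ is a core for $R_0$, so it is dense in $D$.

\begin{lemma}
\label{schattenLemma}
For $\lambda \in \C^m$ the operator $\pi_\lambda(P)$ extends to a bounded operator $T(\lambda) : D \to H$. The operator $T(0)$ is an isometry, and Assumptions 1 and 2 hold for some $q$.
\end{lemma}
\begin{proof}
The claim about $T(0)$ follows from \eqref{lowerEQ}. Since $\pi_\lambda(X) = \pi(X) + i\lambda(X)$ for $X \in \g_1$, we have
\begin{equation}
\pi_\lambda(P) = \pi(P) + \sum_{1 \leq \abs{\alpha} \leq N} \lambda^\alpha \pi(P_\alpha),
\end{equation}
where $P_\alpha$ is homogeneous of degree $N - \abs{\alpha}$. So it suffices to show that $\pi(B)$ extends to an element of $\Cp^q(D,H)$ when $B$ is homogeneous of degree $j$ with $0 \leq j < N$.

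By \eqref{moveEQ} and \eqref{heatEQ} we have $\norm{\pi(B) e^{-tR_0}} \leq C t^{-j/(2N)}$. The semigroup property and \eqref{lowerEQ} improve this by a factor $e^{-ct}$. Choose $\gamma$ with $\frac{N-1}{2N} < \gamma < \frac12$. For $v \in H^\infty$ we have
\begin{equation}
v = \frac{1}{\Gamma(\gamma)} \int_0^\infty t^{\gamma-1} e^{-tR_0} R_0^\gamma v \, dt,
\end{equation}
and $\pi(B)$ is closable. It follows that $\norm{\pi(B) v} \leq C \norm{R_0^\gamma v}$. By \eqref{traceBound}, the number of eigenvalues of $R_0$ below $\Lambda \geq 1$ is at most $e \tr e^{-R_0/\Lambda} \leq C\Lambda^{a/(2N)}$. Thus $R_0^{\gamma - 1/2} \in \Cp^q(H,H)$ for large $q$, which proves the claim.
\end{proof}

Assumption 3 takes more work, because we have assumed nothing about $P^*$. We argue by induction on the step.

\begin{lemma}
\label{ontoLemma}
Assume that the image of $P^*$ on $G/\exp(\R Z)$ is a Rockland operator. Then $T(\lambda)$ is invertible for all real $\lambda$.
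\end{lemma}
\begin{proof}
Each $T(\lambda)$ is a compact perturbation of the isometry $T(0)$. So it has closed range, and its index does not depend on $\lambda$. For real $\lambda$ it is injective by \eqref{lowerEQ}. It is therefore enough to find one real $\lambda$ for which the range is dense.

Consider $A = (PP^*)^r + (Z^*Z)^N$, which is homogeneous of degree $2Nr$. Both terms are of the form $B^*B$. If $\sigma$ is irreducible and $\sigma(A)v = 0$ for a smooth $v \neq 0$, then $\sigma(Z) = 0$ and $\sigma(P^*)v = 0$, so $\sigma$ is trivial. Hence $A$ is a Rockland operator. Let $g$ be its heat kernel.

Suppose that $\lambda$ is real and $v \neq 0$ is orthogonal to the range of $T(\lambda)$. Since $\pi_\lambda(Z^*Z) = \Id$, we get $(\pi_\lambda(A) w, v) = (w,v)$ for all $w \in H^\infty$. By essential self-adjointness, $1$ is an eigenvalue of the closure of $\pi_\lambda(A)$. So $\tr \pi_\lambda(g) \geq e^{-1}$. On the other hand, Proposition \ref{charProp} and the Riemann--Lebesgue lemma show that $\tr \pi_\lambda(g) \to 0$ as $\lambda|_\kk \to \infty$. Since $\kk \neq \{0\}$, the range is dense for some $\lambda$.
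\end{proof}

\begin{definition}
A homogeneous polynomial of positive degree on $\g_1^*$ is \emph{admissible} if it has no zeros on $\g_1^* \setminus \{0\}$ and has a continuous logarithm there.
\end{definition}

\begin{lemma}
\label{adjointLemma}
Let $P$ be a Rockland operator on any stratified group of step two. Then $P^*$ is a Rockland operator and $p$ is admissible.
\end{lemma}
\begin{proof}
Let $\sigma$ be irreducible and non-trivial. If it is a character, then $\sigma(P^*)$ is the complex conjugate of $\sigma(P) \neq 0$. Otherwise we may pass to a quotient in which $\g_2 = \R Z$ and $\sigma(Z) = i$.

Case 1: $\kk \neq \{0\}$. The quotient is a model group, and $\sigma$ is equivalent to $\pi_\lambda$ for some real $\lambda$. Lemma \ref{ontoLemma} applies because $G/\exp(\R Z)$ is abelian. So $\pi_\lambda(P) H^\infty$ is dense, and $\pi_\lambda(P^*)$ is injective.

Case 2: $\kk = \{0\}$. The quotient is a Heisenberg group, with $m = 2n$ and a basis satisfying $[X_j,Y_j] = Z$. Let $\sigma_\pm$ be the representations on $L^2(\R^n)$ with $X_j \mapsto \partial_{y_j}$ and $Y_j \mapsto \pm i y_j$. Then $\sigma$ is equivalent to $\sigma_+$. The operators $\sigma_\pm(P)$ are globally elliptic with top order symbols $p(\eta, \pm y)$. They are injective, so their indices are at most zero. If $n \geq 2$ both indices vanish. If $n=1$ they are opposite numbers, so both vanish again, and so does the winding number of $p$. In either case $\sigma_+(P^*)$ is injective.

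If $m \geq 3$, then $\g_1^* \setminus \{0\}$ is simply connected and $p$ has a logarithm. If $m=2$, the group is the first Heisenberg group, and we have just seen that $p$ has winding number zero.
\end{proof}

\begin{proposition}
\label{assumptionsProp}
For every Rockland operator on a model group, the symbol is admissible and $T(\lambda)$ satisfies the three assumptions of Section \ref{abstractSect}.
\end{proposition}
\begin{proof}
Apply Lemma \ref{adjointLemma} on $G/\exp \g_3$ to get admissibility. The group $G/\exp(\R Z)$ is abelian or of step two, so the hypothesis of Lemma \ref{ontoLemma} holds. This gives Assumption 3, and Lemma \ref{schattenLemma} gives the others.
\end{proof}

\section{Eigenvalue-free regions and the trace formula}
\label{traceSect}
We say that an operator $A$ \emph{has analytic solutions} if every continuous solution of $Au=0$ on an open set is real analytic. This is the only consequence of analytic hypoellipticity that we use. It passes from $G$ to its graded quotients, since solutions can be pulled back. The next lemma is a version of Helffer's necessary condition \cite{Helffer}.

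\begin{lemma}
\label{freeLemma}
Let $P$ be homogeneous of degree $N \geq 1$ on a model group.
\begin{enumerate}[a)]
\item If $P$ has analytic solutions, then it is a Rockland operator.
\item If $P$ is a Rockland operator, $\mu \in \C$ and $P - \mu$ has analytic solutions, then there is $c > 0$ such that, for all large $\rho$, the operator $T(\lambda) - \mu\rho^{-N}$ is injective when $\abs{\lambda} \leq c\rho$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\mu = 0$ in part a). Let $E$ be the Banach space of bounded continuous solutions of $Pu = \mu u$ on the open unit ball. The functionals $u \mapsto \partial^\beta u(0)$ are continuous on $E$ by the closed graph theorem. So the sets
\begin{equation}
\{ u \in E \mid \lvert\partial^\beta u(0)\rvert \leq k^{\abs{\beta}+1} \abs{\beta}! \text{ for all } \beta \}, \qquad k = 1, 2, \ldots
\end{equation}
are closed, convex and symmetric, and they cover $E$. By Baire's theorem there is $C \geq 1$ such that
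\begin{equation}
\label{baireEQ}
\lvert\partial^\beta u(0)\rvert \leq C^{\abs{\beta}+1} \abs{\beta}! \, \sup \abs{u}, \qquad u \in E .
\end{equation}

a) Let $\sigma$ be irreducible and $\sigma(P) v = 0$ for a smooth unit vector $v$. The functions $x \mapsto (\sigma(\delta_\rho x) v, v)$ are solutions bounded by $1$. Their second derivatives at $0$ along $X \in \g_1$ equal $-\rho^2 \norm{\sigma(X) v}^2$. Letting $\rho \to \infty$ in \eqref{baireEQ} gives $\sigma(X) v = 0$. Thus $v$ is invariant and $\sigma$ is trivial.

b) Let $T(\lambda) v = \mu\rho^{-N} v$ with $v \in D$ and $\norm{v}_H = 1$. Put $u(x) = (\pi_\lambda(\delta_\rho x) v, v)$. Approximating $v$ in $D$ by smooth vectors shows that $Pu = \mu u$ in the sense of distributions. On the unit ball $\abs{u} \leq e^{\rho\abs{\lambda}}$, and $u(zZ) = e^{i\rho^r z}$. So \eqref{baireEQ} gives $\rho^{rj} \leq C^{j+1} j! \, e^{\rho\abs{\lambda}}$ for all $j \geq 0$. Divide by $(2C)^j j!$ and sum to get
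\begin{equation}
e^{\rho^r/(2C)} \leq 2C e^{\rho\abs{\lambda}} .
\end{equation}
Since $r \geq 2$, this forces $\abs{\lambda} > \rho/(4C)$ when $\rho$ is large.
\end{proof}

\begin{definition}
For an admissible $p$, let $\kappa_p$ be the tempered distribution on $\g_1$ with $\widehat{\kappa_p} = \log p$.
\end{definition}

\begin{remark}
\label{evenRem}
The difference $\log p(-\xi) - \log p(\xi)$ is continuous, odd and takes values in $\pi i \mathbb{Z}$. Since $m \geq 2$ it vanishes. So $\log p$ is even, and $N$ is an even number. Away from the origin, $\kappa_p$ is a smooth even function, homogeneous of degree $-m$ and independent of the branch of the logarithm.
\end{remark}

\begin{theorem}
\label{kappaThm}
Let $G$ be any non-abelian stratified group, and let $P$ be homogeneous of degree $N \geq 1$. If $P$ has analytic solutions, then $p$ is admissible and $\kappa_p(X) = 0$ for every non-zero $X \in \Sigma$, provided that such an $X$ exists.
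\end{theorem}
\begin{proof}
By Lemma \ref{quotientLemma} we may assume that $G$ is a model group and $X \in \kk$ is regular. By Lemma \ref{freeLemma}, $P$ is a Rockland operator and $T(\lambda)$ is injective for all $\lambda \in \C^m$. By Proposition \ref{assumptionsProp}, $p$ is admissible and Theorem \ref{vanishThm} applies. We choose $\nu$ with $\nu(X) \neq 0$ and compute the trace appearing there.

Let $P'$ be the derivative at $\tau = 0$ of the operator $\chi_{\tau\nu}^{-1} \circ P \circ \chi_{\tau\nu}$. It is left-invariant and homogeneous of degree $N-1$. Its symbol is $\partial_\nu p$, and $\partial_\nu T(\lambda) = \pi_\lambda(P')$ on $H^\infty$. By \eqref{moveEQ} there is $f \in \Sch(G)$ such that
\begin{equation}
\label{fDef}
\sigma(f_\eps) = 2N \eps^{2N-1} \sigma(P') \sigma(h_\eps) \sigma(P^*)
\end{equation}
on the smooth vectors of every unitary $\sigma$. We claim that, for real $\lambda$,
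\begin{equation}
\label{resolventEQ}
\partial_\nu T(\lambda)\, T(\lambda)^{-1} = \int_0^\infty \pi_\lambda(f_\eps) \, d\eps .
\end{equation}
The integral converges in operator norm, by \eqref{traceBound} and the bound $\norm{\pi_\lambda(f_\eps)} \leq \norm{f}_{L^1}$. Apply it to $T(\lambda) v$ with $v \in H^\infty$ and put $t = \eps^{2N}$. Since $\pi_\lambda(P')$ is closable, the result is
\begin{equation}
\int_0^\infty \pi_\lambda(P') e^{-tR_\lambda} R_\lambda v \, dt = \pi_\lambda(P') v .
\end{equation}
The vectors $T(\lambda) v$ are dense in $H$, so \eqref{resolventEQ} holds.

Applying $\partial_\nu^M$ to \eqref{resolventEQ} replaces $f_\eps$ by $(i\nu(x_1))^M f_\eps = \eps^M g_\eps$, where $g = (i\nu(x_1))^M f \in \Sch(G)$. Take an integer $M \geq \max(a, Nq)$. By \eqref{traceBound} the differentiated integral converges in trace norm. Theorem \ref{vanishThm} and Proposition \ref{charProp}~a) now give
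\begin{equation}
\int_\kk e^{i\lambda(S)} \nu(S)^M \Phi(S) \, dS = 0, \qquad \Phi(S) = \int_0^\infty \Theta f_\eps(S) \, d\eps,
\end{equation}
for all real $\lambda$. Here \eqref{thetaBound} shows that the double integral converges absolutely and that $\Phi$ is continuous away from the origin. By uniqueness of the Fourier transform, $\Phi(\rho X) = 0$ for all $\rho > 0$.

By Proposition \ref{charProp}~c), this means that
\begin{equation}
\label{orbitalEQ}
\int_0^\infty \int_{[\g,\g]} f_\eps(X + x') e^{i\rho^r \phi(x')} \, dx' \, d\eps = 0, \qquad \rho > 0 .
\end{equation}
We have $\int \abs{f_\eps(X+x')} dx' \leq C \eps^{-m} (1 + \abs{X}/\eps)^{-m}$, which is integrable in $\eps$ because $m \geq 2$. So we may let $\rho \to 0$. We get $F(X) = 0$, where
\begin{equation}
F(x_1) = \int_0^\infty \eps^{-m} f^\flat(x_1/\eps) \, d\eps, \qquad f^\flat(x_1) = \int_{[\g,\g]} f(x_1 + x') \, dx' .
\end{equation}
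The function $F$ is continuous away from $0$ and homogeneous of degree $1-m$. Taking $\sigma = \chi_\xi$ in \eqref{fDef}, we find
\begin{equation}
\widehat F(\xi) = \int_0^\infty 2N \eps^{2N-1} \partial_\nu p(\xi) \, \overline{p(\xi)} \, e^{-\eps^{2N} \abs{p(\xi)}^2} d\eps = \partial_\nu \log p(\xi).
\end{equation}
Hence $F(x_1) = i\nu(x_1) \kappa_p(x_1)$, and so $\kappa_p(X) = 0$.
\end{proof}

\section{Zeros of $\kappa_p$}
\label{zerosSect}
What remains is Euclidean Fourier analysis. In this section $p$ is an admissible polynomial of degree $N$ on $\R^m$, $m \geq 2$.

\begin{proposition}
\label{hyperplaneProp}
The function $\kappa_p$ does not vanish identically on $\hh \setminus \{0\}$ for any linear hyperplane $\hh$.
\end{proposition}
\begin{proof}
We may assume that $\hh = \{x_m = 0\}$. Write $\xi = (\eta,\tau)$ with $\tau \in \R$. Let $b = \abs{p}^2$ and define $g^t \in \Sch(\R^m)$ by $\widehat{g^t} = e^{-tb}$. The real and imaginary parts of $\log p$ are even, so their inverse Fourier transforms are real. Thus $2\Re \kappa_p$ has Fourier transform $\log b = \int_0^\infty (e^{-t} - e^{-tb}) \frac{dt}{t}$, and
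\begin{equation}
\label{kappaHeat}
-2 \Re \kappa_p(x) = \int_0^\infty g^t(x) \frac{dt}{t}, \qquad x \neq 0 .
\end{equation}
By scaling, $\int_0^\infty \abs{g^t(x)} \frac{dt}{t} \leq C\abs{x}^{-m}$.

Fix $\eta \neq 0$. Put $b_0(\tau) = b(0,\tau)$ and $b_\pm(\tau) = b(\pm\eta,\tau)$. Fourier inversion in the last variable gives
\begin{equation}
\label{sliceEQ}
\int_\hh (1 - \cos (x\cdot\eta)) g^t(x) \, dx = \frac{1}{2\pi} \int_\R \Big( e^{-tb_0} - \frac{e^{-tb_+} + e^{-tb_-}}{2} \Big) d\tau .
\end{equation}
We integrate this against $dt/t$. Fubini's theorem applies on the left because $(1-\cos (x\cdot\eta)) \abs{x}^{-m}$ is integrable on $\R^{m-1}$. On the right, the $dt/t$-integral of the absolute value of the bracket is at most $\frac12 \sum_\pm \abs{\ln (b_\pm/b_0)}$, which is locally integrable in $\tau$. For large $\abs{\tau}$ we have $b_\pm / b_0 = 1 \pm c/\tau + O(\tau^{-2})$. By Taylor's formula the bracket is then $O(\tau^{-2}\, t b_0 \, e^{-tb_0/2})$, and its $dt/t$-integral is $O(\tau^{-2})$. So Fubini's theorem applies there too, and
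\begin{equation}
-2 \int_\hh (1 - \cos (x\cdot\eta)) \Re \kappa_p(x) \, dx = \frac{1}{4\pi} \int_\R \ln \frac{b_+ b_-}{b_0^2} \, d\tau .
\end{equation}

Factor $p(\pm\eta,\tau) = p(0,1) \prod_{j=1}^N (\tau \mp \tau_j)$. The right-hand side becomes
\begin{equation}
\frac{1}{2\pi} \sum_{j=1}^N \int_\R \ln \frac{\lvert\tau^2 - \tau_j^2\rvert}{\tau^2} \, d\tau = \sum_{j=1}^N \abs{\Im \tau_j} .
\end{equation}
This is positive, since $p$ has no real zeros other than the origin.
\end{proof}

\begin{proposition}
\label{genericProp}
Fix $X \neq 0$. The admissible $p$ with $\kappa_p(X) = 0$ form a nowhere dense set of measure zero in the space $\mathscr{P}_N$ of complex homogeneous polynomials of degree $N$.
\end{proposition}
\begin{proof}
The admissible polynomials form an open set. If $F$ is smooth away from $0$ and homogeneous of a given degree $k \geq 0$, then its inverse Fourier transform $F^\vee$ is smooth away from $0$, and $F^\vee(X)$ is bounded by finitely many derivatives of $F$ on the unit sphere. So for admissible $p$ and small $b \in \mathscr{P}_N$,
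\begin{equation}
\kappa_{p+b}(X) = \kappa_p(X) - \sum_{j=1}^\infty \frac{(-1)^j}{j} \big( b^j/p^j \big)^\vee (X).
\end{equation}
Thus $\kappa_p(X)$ is a holomorphic function of $p$. It is enough to show that it does not vanish identically near any $p$.

Suppose that it does. Then $(b^j/p^j)^\vee(X) = 0$ for all $b \in \mathscr{P}_N$ and $j \geq 1$. Let $\mathscr{R}_k$ be the span of the functions $b/p^j$ with $j \geq 1$ and $b \in \mathscr{P}_{Nj+k}$. By polarization, $F^\vee(X) = 0$ for all $F \in \mathscr{R}_0$. Choose $\nu$ with $\nu(X) \neq 0$. We have $\partial_\nu \mathscr{R}_{k+1} \subset \mathscr{R}_k$ and $(\partial_\nu F)^\vee(X) = i\nu(X) F^\vee(X)$. By induction, $F^\vee(X) = 0$ for all $F \in \mathscr{R}_k$ and all $k \geq 0$.

Take $F = \xi^\beta b/p$ with $b \in \mathscr{P}_N$. We see that $(b/p)^\vee$ vanishes to infinite order at $X$. It solves the elliptic equation $p(i\partial) u = 0$ on the connected set $\R^m \setminus \{0\}$, so it is analytic there, and hence zero. Therefore $b/p$ is a polynomial of degree zero for every $b \in \mathscr{P}_N$. This contradicts $\dim \mathscr{P}_N > 1$.
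\end{proof}

\begin{proposition}
\label{quadraticProp}
If $N=2$, then $\kappa_p$ has no zeros on $\R^m \setminus \{0\}$.
\end{proposition}
\begin{proof}
If $m=2$, a zero would give a whole line of zeros, contradicting Proposition \ref{hyperplaneProp}. Let $m \geq 3$. Two real quadratic forms in at least three variables with no common non-trivial zero have a positive definite linear combination \cite{Calabi}. After multiplying by a constant, we may thus assume that $p(\xi) = A\xi\cdot\xi$ with $A$ symmetric and $\Re A$ positive definite. The formula $\log p = \int_0^\infty (e^{-t} - e^{-tp}) \frac{dt}{t}$ gives
\begin{equation}
\label{quadraticEQ}
\kappa_p(x) = -\pi^{-m/2}\, \Gamma(m/2) (\det A)^{-1/2} (A^{-1}x \cdot x)^{-m/2} \neq 0 .
\end{equation}
\end{proof}

\section{The cases of arbitrary, generic and self-adjoint operators}
\label{lastSect}
We can now prove the results announced in the introduction. Recall that $G$ is a non-abelian stratified group of step $s$ with $m$ generators, and that $\Sigma$ is given by \eqref{singularDef}.

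\begin{theorem}
\label{groupsThm}
If $\Sigma$ contains a hyperplane of $\g_1$, then no homogeneous left-invariant differential operator of positive degree on $G$ is analytic hypoelliptic. The hypothesis holds in each of the following cases:
\begin{enumerate}[a)]
\item $s \geq 3$ and $m \leq 3$,
\item $s \geq 3$ and $\g_1$ contains a hyperplane of commuting vectors,
\item $\dim \g_2 \geq \dim \g_1$ or $\dim \g_3 > \dim \g_2$,
\item some graded quotient of $G$ satisfies a), b) or c).
\end{enumerate}
\end{theorem}
\begin{proof}
The first claim follows from Theorem \ref{kappaThm} and Proposition \ref{hyperplaneProp}.

Suppose that $s \geq 3$ and $\dim \g_2 = 1$. For a non-zero $\ell \in \g_3^*$, the equation $\ell([X,\g_2]) = 0$ defines a hyperplane inside $\Sigma$. So in a) and b) we may assume that $\dim \g_2 \geq 2$.

In case a) this forces $m=3$. For $\ell \in \g_2^*$ define $X_\ell \in \g_1$ by $\ell([U,U']) = \det(X_\ell, U, U')$. The map $\ell \mapsto X_\ell$ is linear and injective, and $\ell([X_\ell,\g_1]) = 0$. So its image is a subspace of $\Sigma$ of dimension at least two.

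In case b), each $X$ in the given hyperplane has $\dim [X,\g_1] \leq 1$, so $X \in \Sigma$. In case c) we have $\Sigma = \g_1$, because $\dim [X,\g_1] < \dim \g_1$ and $\dim [X,\g_2] \leq \dim \g_2$. In case d), note that a vector is singular if its image in a graded quotient is.
\end{proof}

\begin{remark}
Cases a) and d) cover the maximal unipotent subgroups of all split real simple Lie groups except those of types $A_1$ and $A_2$, which are the line and the Heisenberg group. Indeed, types $B_2$ and $G_2$ fall under a). In higher rank, a connected subdiagram with three nodes gives a quotient satisfying a). The smallest example of step three that has no step three quotient with $\dim \g_2 = 1$ among these is the group of unipotent upper triangular $4 \times 4$ matrices.
\end{remark}

\begin{theorem}
\label{genericThm}
Assume that $G$ is not a M\'etivier group, and let $N \geq 1$. In the finite dimensional space of homogeneous left-invariant operators of degree $N$, the analytic hypoelliptic ones form a nowhere dense set of measure zero. This set is empty if $N = 2$ or if $N$ is odd.
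\end{theorem}
\begin{proof}
Lemma \ref{quotientLemma} gives a non-zero $X \in \Sigma$. By Theorem \ref{kappaThm}, the symbol of an analytic hypoelliptic operator is admissible and satisfies $\kappa_p(X) = 0$. The map $P \mapsto p$ is a linear surjection onto $\mathscr{P}_N$. The claims now follow from Proposition \ref{genericProp}, Proposition \ref{quadraticProp} and Remark \ref{evenRem}.
\end{proof}

\begin{theorem}
\label{eigenThm}
Assume that $G$ is not a M\'etivier group. If $P$ is a formally self-adjoint Rockland operator of positive degree and $\mu \in \C \setminus \{0\}$, then $Pu = \mu u$ has a local solution that is not real analytic.
\end{theorem}
\begin{proof}
Suppose that $P - \mu$ has analytic solutions. By Lemma \ref{quotientLemma} we may assume that $G$ is a model group. Choose a real unit vector $\nu$ with $\nu|_\kk \neq 0$. By Proposition \ref{assumptionsProp}, Lemma \ref{freeLemma} and Theorem \ref{polyThm}, the function $\tau \mapsto \tr T(\tau\nu)^{-2j}$ is a polynomial for all large $j$.

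For real $\lambda$ the operator $T(\lambda)$ is symmetric and invertible, hence self-adjoint in $H$. Its square is a self-adjoint extension of $\pi_\lambda(P^*P)$, so it equals $R_\lambda$. Therefore
\begin{equation}
0 < \tr T(\lambda)^{-2j} = \frac{2N}{(j-1)!} \int_0^\infty \int_\kk \eps^{2Nj-1} e^{i\lambda(S)} \Theta h_\eps(S) \, dS \, d\eps .
\end{equation}
For large $j$ the double integral converges absolutely by \eqref{thetaBound}. By the Riemann--Lebesgue lemma it tends to zero as $\lambda = \tau\nu \to \infty$. A positive polynomial cannot do so.
\end{proof}

\medskip
We finish with the limits of the method. Consider the complex Engel algebra, spanned over $\C$ by $X_1$, $X_2$, $[X_1,X_2]$ and $[X_1,[X_1,X_2]]$, as a real Lie algebra. It has step three and four generators, and $\Sigma = \C X_2$ has codimension two. Write $\xi = (\xi',\xi'') \in \R^2 \times \R^2$ for the variables dual to $\C X_1$ and $\C X_2$. Applying \eqref{quadraticEQ} to the two factors of
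\begin{equation}
p(\xi) = \abs{\xi'}^4 + \abs{\xi''}^4 = \big(\abs{\xi'}^2 + i\abs{\xi''}^2\big)\big(\abs{\xi'}^2 - i\abs{\xi''}^2\big)
\end{equation}
shows that $\kappa_p$ vanishes on $\Sigma \setminus \{0\}$. So Theorem \ref{kappaThm} does not decide the homogeneous operators with this symbol. The condition $\kappa_p(X)=0$ is only the limit $\rho \to 0$ of the identities \eqref{orbitalEQ}. To prove the conjecture for all groups, it would be enough to show that no Rockland operator on a group of step at least three satisfies these identities for every $\rho$ and every singular direction. We have not been able to do that.

\end{document}
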